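\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Essential spectrum on an arbitrary domain]{The essential spectrum of the Neumann--Poincar\'e operator on an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the essential spectrum of the Neumann--Poincar\'e operator, in the energy norm, for every bounded measurable subset of $\R^d$, $d\geq 2$. It is the closure of the union of the spectra of the homogenized media that appear when the set is magnified. For a planar domain with corners these media are wedges, and one recovers the interval found by Perfekt and Putinar. The proof uses a local $Tb$ theorem to show that every point of the spectrum is detected by a constant field on a single ball. A planar example shows that neither the homogenization nor the closure can be omitted.
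\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e proposed to study a body $\Omega$ by comparing the energy that a potential field stores outside $\Omega$ with the energy it stores inside. The operator behind this comparison is the Neumann--Poincar\'e (NP) operator $K$, acting on the energy space \cite{KPS07}. It is compact when the boundary is smooth, and Carleman \cite{Carleman16} saw that this is no longer so in the presence of a corner. The exact effect of corners was found by Perfekt and Putinar \cite{PP17}. For a $C^2$-smooth curvilinear polygon with angles $\alpha_j$, they proved that the essential spectrum is the interval $[-b,b]$, where $b=\max_j|1-\alpha_j/\pi|$. This is the union of the spectra of the wedges seen by magnifying the domain at its vertices.

Their theorem was reproved with Weyl sequences in \cite{BZ19}, and the spectral type at a corner was determined in \cite{Perfekt21}. Other singularities have been treated one class at a time: rotationally symmetric conical points \cite{HP18}, polyhedra \cite{LP23}, self-similar chains of inclusions \cite{Ruiz26} and, on $L^2(\partial\Omega)$, locally dilation invariant boundaries \cite{CHPV23}. Closest to our subject is the recent work of Jung \cite{Jung26}. For domains in two and three dimensions which are Lipschitz outside a set of zero capacity, it shows that the spectrum of every blow-up of the domain is contained in the essential spectrum. This inclusion suffices to settle the case of a planar cusp.

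Poincar\'e's comparison makes sense for any measurable set, and it is natural to ask for the essential spectrum in that generality. There are two obstacles. First, the magnifications of a rough set need not converge to a set, since they can develop a microstructure. Second, an approximate eigenfunction can spread its energy over arbitrarily many scales. A rough set couples scales that are far apart, so there is no evident way to cut such a function down to a piece that one magnification would see.

We prove that for every bounded measurable set $\Omega\subset\R^d$, $d\geq2$,
\[
\sigma_{\ess}(K_\Omega)=\overline{\bigcup_{A}\sigma(A)} ,
\]
where $A$ runs through the limits, in the sense of homogenization, of magnifications of $\Omega$ about arbitrary moving centres. This is Theorem~\ref{thm:main}. It also covers media with any number of phases, and it contains the theorem of Perfekt and Putinar (Corollary~\ref{cor:corners}). The formula cannot be simplified in either of the two obvious ways. In Theorem~\ref{thm:example} we construct a planar domain for which it fails if only geometric blow-ups are admitted, and also fails if the closure is removed. The latter is in contrast with the theory of limit operators \cite{RRS04}, where the corresponding union is always closed, by a theorem of Lindner and Seidel \cite{LS14}.

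Several ingredients come from elsewhere. The limits are the $H$-limits of Spagnolo, Murat and Tartar \cite{Tartar09}, continued analytically in the contrast as in \cite{GP83}; see \cite{Waurick22} for a related notion. Homogenized media entered the spectral theory of the NP operator in the study of periodic arrays by Bonnetier, Dapogny and Triki \cite{BDT19}. Our main step, Theorem~\ref{thm:test}, overcomes the second obstacle. We put the equation in the Beltrami form used by Eyre and Milton \cite{EM99}, absorb the low frequencies, and differentiate the resolvent with respect to the cut-off, in the spirit of \cite{Mourre81, Polchinski84}. This leads to a square function. We estimate it with the local $Tb$ theorem that grew out of the solution of the Kato problem \cite{AHLMT02, Hofmann06}, although our equation changes sign and has no uniform ellipticity.

\section{Preliminaries}

Let $d\geq2$ and $H=L^2(\R^d;\C^d)$. Let $P$ be the orthogonal projection onto the gradient fields, that is, the Fourier multiplier $\xi\xi^T/|\xi|^2$, and let $P^\perp=I-P$. Note that $P$ commutes with translations, dilations and complex conjugation. We write $\|\cdot\|$ for $L^2$-norms and operator norms, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

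A \emph{coefficient} is a measurable function $s\colon\R^d\to[-1,1]$. It defines the self-adjoint contraction
\[
K_s=Ps\colon PH\to PH .
\]
We denote its spectral projections by $\Pi_s(\cdot)$, and extend them by zero to $P^\perp H$. For a measurable set $\Omega$ we take $s=1-2\cdot\one_\Omega$ and write $K_\Omega$, so that
\[
\langle K_\Omega\nabla u,\nabla u\rangle=\int_{\R^d\setminus\Omega}|\nabla u|^2\,dx-\int_\Omega|\nabla u|^2\,dx .
\]

This is the variational form of the NP operator \cite{KPS07, PP14, BDT19}. If $\Omega$ is a bounded Lipschitz domain with connected boundary, then $PH$ is the orthogonal sum of three invariant subspaces: the gradients vanishing in $\Omega$, those vanishing outside $\Omega$, and the gradients of single layer potentials with densities of mean zero. On the first two, $K_\Omega$ equals $1$ and $-1$. On the third it has its spectrum in $(-1,1)$ and is similar to $K^*\colon H^{-1/2}_0(\partial\Omega)\to H^{-1/2}_0(\partial\Omega)$, where the double layer operator $K$ is normalized by $K1=1$. Hence
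\begin{equation}\label{eq:classical}
\sigma_{\ess}\bigl(K, H^{1/2}(\partial\Omega)\bigr)=\sigma_{\ess}(K_\Omega)\cap(-1,1).
\end{equation}
In the same way, $K_\Omega$ differs from twice the operator of \cite{Jung26} only by direct summands $\pm I$.

Given a bounded matrix field $a$ and $g,h\in H$, consider the problem
\begin{equation}\label{eq:problem}
E-g\in PH,\qquad J-h\in P^\perp H,\qquad J=aE .
\end{equation}
It says that $E=g+\nabla u$ and $\dv aE=\dv h$. If $Pa$ is invertible on $PH$, there is a unique solution, and we write $\cR_a(g,h)=(E,J)$. For $a=z-s$ with $z\notin\sigma(K_s)$,
\begin{equation}\label{eq:solution}
E=P^\perp g+(z-K_s)^{-1}P(h+sP^\perp g).
\end{equation}

We use the following facts on $H$-convergence \cite[Ch.~6 and 10]{Tartar09}. Every sequence of real symmetric matrix fields with $0<c_1\leq a_n\leq c_2$ has a subsequence that $H$-converges to a field $a$ of the same kind. The limit is determined locally, it equals the $L^1_{\rm loc}$-limit when there is one, and it has this property:
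\begin{itemize}
\item[(H)] If $E_n\rightharpoonup E$ and $a_nE_n\rightharpoonup J$ in $L^2_{\rm loc}$, and if $\curl E_n$ and $\dv a_nE_n$ are relatively compact in $H^{-1}_{\rm loc}$, then $J=aE$.
\end{itemize}
In particular, $\cR_{a_n}\to\cR_a$ in the weak operator topology.

We say that coefficients $s_n$ converge to the \emph{medium} $A$, and write $s_n\to A$, if $z-s_n$ $H$-converges to $A(\cdot,z)$ for every real $z>1$. Every sequence of coefficients has a convergent subsequence. Indeed, a diagonal argument gives $H$-convergence for rational $z>1$. By \eqref{eq:solution}, the operators $\cR_{z-s_n}$ are holomorphic and locally uniformly bounded on $\C\setminus[-1,1]$, so by Vitali's theorem they converge weakly there. Since $\cR_a$ determines $a$, the sequence $z-s_n$ has only one $H$-limit point for each $z>1$.

This argument also shows that $\cR_A(z)=\cR_{A(\cdot,z)}$ extends holomorphically from $(1,\infty)$ to $\C\setminus[-1,1]$. The \emph{spectrum} $\sigma(A)$ is the smallest closed subset of $[-1,1]$ to whose complement $\cR_A$ extends holomorphically. If $s_n\to s$ in $L^1_{\rm loc}$, then $A=z-s$, and $\sigma(A)=\sigma(K_s)$ by \eqref{eq:solution}.

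\begin{lem}\label{lem:medium}
Let $s_n\to A$, and let $\Delta$ be an open interval. Then $\Delta\cap\sigma(A)=\emptyset$ if and only if
\begin{equation}\label{eq:dark}
\|\Pi_{s_n}(\Delta')g\|+\|\Pi_{s_n}(\Delta')s_ng\|\to0
\end{equation}
for every $g\in H$ and every compact interval $\Delta'\subset\Delta$. If this holds for $\Delta=(\lambda-\delta,\lambda+\delta)$, where $|\lambda|\leq1$ and $\delta\leq1$, then $\|\cR_A(\lambda)\|\leq C/\delta$ with an absolute constant $C$.
\end{lem}
\begin{proof}
Assume \eqref{eq:dark}. Inserting $I-\Pi_{s_n}(\Delta')$ next to the resolvent in \eqref{eq:solution} then does not change the limit for $z\notin[-1,1]$. The modified solution operators are holomorphic and locally uniformly bounded across the interior of $\Delta'$ as well. Vitali's theorem gives the extension of $\cR_A$, and the choice $\Delta'=[\lambda-\delta/2,\lambda+\delta/2]$ gives the bound.

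Conversely, suppose that $\Delta\cap\sigma(A)=\emptyset$. Let $g\in P^\perp H$ and $h\in PH$, and let $\rho_n$ be the spectral measure of $h+Ps_ng$ for $K_{s_n}$. With $(E_n,J_n)=\cR_{z-s_n}(g,h)$ we have
\[
\int\frac{d\rho_n(t)}{z-t}=\langle E_n-g,h+s_ng\rangle=\langle E_n,h\rangle+\langle zE_n-J_n,g\rangle-\langle s_ng,g\rangle .
\]
So the Cauchy transform of any weak-star limit point $\rho$ of $(\rho_n)$ extends holomorphically across $\Delta$. Thus $\rho(\Delta)=0$, and $\rho_n(\Delta')\to0$. This shows that $\Pi_{s_n}(\Delta')$ and $\Pi_{s_n}(\Delta')s_nP^\perp$ tend strongly to zero. So does $\Pi_{s_n}(\Delta')s_nP=K_{s_n}\Pi_{s_n}(\Delta')$.
\end{proof}

We also need the local $Tb$ theorem for square functions. The following is the case $p=2$ of \cite[Theorem~2.1]{GH12}, applied to each row of the kernel. This case is due to Hofmann \cite{Hofmann06}.

\begin{prop}[\cite{Hofmann06, GH12}]\label{prop:Tb}
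Let $\Theta_t$, $t>0$, be integral operators on $L^2(\R^d;\C^m)$ whose kernels satisfy
\begin{equation}\label{eq:kernel}
|\theta_t(x,y)|+t|\nabla_{x,y}\theta_t(x,y)|\leq C_0t^{-d}\langle(x-y)/t\rangle^{-d-1}.
\end{equation}
Suppose that for every dyadic cube $Q$, of side $\ell(Q)$, there is an $m\times m$ matrix function $b_Q$ such that
\[
\|b_Q\|^2+\int_0^{\ell(Q)}\|\Theta_tb_Q\|_{L^2(Q)}^2\,\frac{dt}{t}\leq C_0|Q|,\qquad \re\frac1{|Q|}\int_Qb_Q\,dx\geq\frac12I .
\]
Then $\int_0^\infty\|\Theta_tf\|^2\,dt/t\leq C\|f\|^2$, where $C$ depends only on $d$, $m$ and $C_0$.
\end{prop}

\section{Testing on balls}\label{sec:test}

A \emph{ball field} is a unit vector of the form $|B|^{-1/2}\one_Be\in H$, where $B$ is a ball and $e$ is a coordinate vector. Its radius is the radius of $B$. In this section we prove that ball fields detect the whole spectrum, uniformly in the coefficient.

\begin{thm}\label{thm:test}
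For every $0<\delta\leq1$ there is a constant $c=c(d,\delta)>0$ with the following property. Let $s$ be any coefficient, let $\lambda\in\sigma(K_s)$, and let $\Pi=\Pi_s((\lambda-\delta,\lambda+\delta))$. Then there is a ball field $g$ such that
\[
\|\Pi g\|+\|\Pi sg\|\geq c .
\]
If $s=1$ outside a bounded set and $\lambda\in\sigma_{\ess}(K_s)$, then there are such ball fields of arbitrarily small radius.
\end{thm}

\begin{rem}
Ball fields span $H$, so some ball field always has $\Pi g\neq0$. The content of the theorem is the uniform lower bound, which survives the passage to a weak limit.
\end{rem}

Fix $s$, $\lambda\in[-1,1]$ and $\delta$, and put $p(g)=\|\Pi g\|+\|\Pi sg\|$. This is a seminorm with $p(g)\leq2\|g\|$ and $p(\bar g)=p(g)$. Let $0<\eps\leq1/2$, to be chosen at the end. Throughout this section, $C$ denotes constants that depend only on $d$ and $\delta$, and \emph{not on $\eps$ or $s$}. Put
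\[
z=\lambda+i\eps,\qquad a=z-s,\qquad \mu=\frac{i-a}{i+a},\qquad \beta=\frac{2i}{i-a},\qquad S=2P-I .
\]
Then $S$ is unitary and self-adjoint, $1/3\leq|\mu|\leq1-\eps/4$, and $1/2\leq|\beta|\leq4$.

Fix a smooth real radial function $\psi$, supported in $1\leq|\xi|\leq2$, with $\int_0^\infty\psi(t\xi)^2\,dt/t=1$ for $\xi\neq0$. Then $\varphi(\xi)=1-\int_0^1\psi(t\xi)^2\,dt/t$ takes values in $[0,1]$, equals $1$ for $|\xi|\leq1$, and vanishes for $|\xi|\geq2$. Let $\Psi_t$ and $\Phi_t$ be the Fourier multipliers $\psi(t\xi)$ and $\varphi(t\xi)$. We set
\[
S_t=S(I-\Phi_t),\qquad S_\infty=S,\qquad T_t=(I-\mu S_t)^{-1}\mu\quad(0<t\leq\infty).
\]
Thus $w=T_tg$ means that $w=\mu(g+S_tw)$. The adjoint $T_t^*$ is obtained on replacing $\mu$ by $\bar\mu$, so that $T_t^*g=\overline{T_t\bar g}$. The multiplier $S_1$ is a smooth symbol of order zero. Away from the origin, its kernel $k$ therefore satisfies $|\nabla^jk(x)|\leq C_{j,N}|x|^{-d-j}\langle x\rangle^{-N}$ for all $j$ and $N$.

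We shall need a Gram operator of $T_t$ along with $T_t$ itself. Both are entries of one operator of the same form on $H\oplus H$, where $S_t$ acts on each component:
\[
\nu=\begin{pmatrix}\mu&0\\|\beta\mu|^2&\bar\mu\end{pmatrix},\qquad
G_t=(I-\nu S_t)^{-1}\nu=\begin{pmatrix}T_t&0\\T_t^*|\beta|^2T_t&T_t^*\end{pmatrix}.
\]
Indeed, the equation $w=\nu(g+S_tw)$ is the system
\begin{equation}\label{eq:system}
w_1=\mu(g_1+S_tw_1),\qquad w_2=\bar\mu\bigl(|\beta|^2w_1+g_2+S_tw_2\bigr).
\end{equation}
The Neumann series gives the crude bound $\|G_t\|\leq C\eps^{-2}$.

To relate these operators to $R=(z-K_s)^{-1}$, let $w=T_\infty g$ and $E=g+2Pw$. Then $(i+a)w=(i-a)(E-w)$, that is, $2iw=(i-a)E$, or $E=\beta w$. Applying $P$ gives $PaE=iPg$. Hence $\beta T_\infty=I+RP(i-a)$, and
\[
T_\infty^*|\beta|^2T_\infty=I+RP(i-a)+\overline{(i-a)}\bigl(R^*P+R^*RP(i-a)\bigr).
\]
When these operators are applied to $g$, each of $R$, $R^*$ and $R^*R$ acts directly on a combination of $Pg$ and $Psg$. The spectral theorem yields
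\begin{equation}\label{eq:spectral}
\|T_\infty g\|+\|T_\infty^*g\|+\|T_\infty^*|\beta|^2T_\infty g\|\leq C\|g\|+C\eps^{-2}p(g).
\end{equation}

Suppose that ball fields do not detect the spectrum near $\lambda$. We will deduce a bound for $T_t$ that is independent of $\eps$. The first lemma does this for data that are smooth at scale $t$.

\begin{lem}\label{lem:onescale}
There is a constant $M=M(d,\delta)$, and there are constants $c,\rho>0$ depending only on $d$ and $\eps$, with the following property. If $0<t<\infty$ and $p\leq c$ on all ball fields of radius at most $\rho t$, then
\begin{equation}\label{eq:onescale}
\|G_tg\|\leq M\bigl(\|g\|+t\|\nabla g\|\bigr),\qquad g\in H^1(\R^d;\C^{2d}).
\end{equation}
\end{lem}
\begin{proof}
By dilating $s$ we may assume that $t=1$. Let $\|g\|_{H^1}=1$ and $w=G_1g$, so that $\|w\|\leq C\eps^{-2}$. Choose a real function $\eta\in C_c^\infty(\R^d)$ with $\|\eta\|=1$ and $\|\nabla\eta\|\leq\eps^2$, and put $\eta_y=\eta(\cdot-y)$. Multiplying $w=\nu(g+S_1w)$ by $\eta_y$, we find that
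\begin{equation}\label{eq:localized}
\eta_yw=G_\infty f^y,\qquad f^y=\eta_yg+[\eta_y,S_1]w-S\Phi_1\eta_yw .
\end{equation}
If a Fourier multiplier $\Lambda$ has a symbol with Lipschitz constant $l$, then Plancherel's theorem, in both $x$ and $y$, gives
\[
\int\|[\eta_y,\Lambda]u\|^2\,dy\leq l^2\|\nabla\eta\|^2\|u\|^2 .
\]
Applying this to $S_1$ and $\Phi_1$, we obtain for the two components of $f^y$ that
\begin{equation}\label{eq:fnorm}
\Bigl(\int\|f_j^y\|^2\,dy\Bigr)^{1/2}\leq\|\Phi_1w_j\|+C,\qquad j=1,2 .
\end{equation}

Next let $\omega_y(x)=\langle x-y\rangle^{-d}$ and $N_y=\|\omega_yg\|_{H^1}+\|\omega_yw\|$. Then $\int N_y^2\,dy\leq C\eps^{-4}$. Multiplication by $\eta\omega_0^{-1}$ is compact from $H^1$ to $L^2$. On $L^2$, the operator $\Phi_1\eta\omega_0^{-1}$ is Hilbert--Schmidt, and $[\eta,S_1]\omega_0^{-1}$ is compact because its kernel is $O(|x-x'|^{1-d}\langle x\rangle^{-N}\langle x'\rangle^{-N})$ for every $N$. Hence there is a compact set $\mathcal K\subset H$, depending only on $\eta$, such that $f_j^y(\cdot+y)\in N_y\mathcal K$ for all $y$.

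The set $\mathcal K$ has a finite $\eps^4/4$-net consisting of finite linear combinations of ball fields. So we can choose $c$ and $\rho$, in terms of $\mathcal K$ and $\eps$ alone, such that the hypothesis gives $p\leq\eps^4$ on $\mathcal K$ and on all its translates. Then
\[
\Bigl(\int p(f_j^y)^2\,dy\Bigr)^{1/2}\leq C\eps^2 .
\]
Now apply \eqref{eq:spectral} in \eqref{eq:localized}, take $L^2$-norms in $y$, and use \eqref{eq:fnorm}. The result is
\begin{equation}\label{eq:lowcontrols}
\|w_1\|\leq C\bigl(1+\|\Phi_1w_1\|\bigr),\qquad \|w_2\|\leq C\bigl(1+\|\Phi_1w_1\|+\|\Phi_1w_2\|\bigr).
\end{equation}

It remains to use that $S_1$ absorbs low frequencies. Since $\varphi^2+(1-\varphi)^2\leq1$,
\[
\|\Phi_1u\|^2\leq\|u\|^2-\|S_1u\|^2\leq2\|u\|\bigl(\|u\|-\|S_1u\|\bigr).
\]
As $|\mu|\leq1$, the system \eqref{eq:system} therefore gives
\[
\|\Phi_1w_1\|^2\leq2\|w_1\|,\qquad \|\Phi_1w_2\|^2\leq2\|w_2\|\bigl(1+16\|w_1\|\bigr).
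\]
Together with \eqref{eq:lowcontrols}, this shows first that $\|w_1\|\leq C$, and then that $\|w_2\|\leq C$.
\end{proof}

Different scales are linked by an exact identity. Suppose that $0<r\leq t/2$, that $\hat g$ is supported in $|\xi|\leq1/r$, and that $w=G_tg$. Then
\begin{equation}\label{eq:link}
G_r\Phi_r(g+S_tw)=w .
\end{equation}
Indeed, $\Phi_rg=g$ and $\Phi_r\Phi_t=\Phi_t$, so that $\Phi_r(g+S_tw)+S_rw=g+S_tw$, while $\nu(g+S_tw)=w$. The same identity holds with $T$ in place of $G$. It supplies the test functions in the next lemma.

\begin{lem}\label{lem:square}
If \eqref{eq:onescale} holds for all $0<t\leq1$, then
\[
\int_0^1\|\Psi_tG_t\Phi_tf\|^2\,\frac{dt}t\leq C\|f\|^2,\qquad f\in H\oplus H .
\]
\end{lem}
\begin{proof}
We apply Proposition~\ref{prop:Tb} to $\Theta_t=\Psi_tG_t\Phi_t$ for $t\leq1$, and $\Theta_t=0$ for $t>1$. Note that $\|G_t\Phi_t\|\leq3M$ for $t\le1$.

In checking \eqref{eq:kernel} we may take $t=1$. Let $\omega(x)=\langle(x-y_0)/L\rangle^{d+1}$, where $y_0\in\R^d$ and $L\geq1$, and let $X=\omega S_1\omega^{-1}-S_1$. By Taylor's formula,
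\[
\frac{\omega(x)}{\omega(y)}-1=(x-y)\cdot\frac{\nabla\omega(y)}{\omega(y)}+q(x,y),
\]
where $|\nabla\omega|/\omega\leq C/L$ and $|q|+|x-y||\nabla_xq|\leq CL^{-2}|x-y|^2\langle x-y\rangle^{d+1}$. The first term contributes to $X$ a sum of multipliers of order $-1$, the derivatives of the symbol of $S_1$, composed with multiplication by $\partial_j\omega/\omega$. The second contributes the kernel $k(x-y)q(x,y)$. This kernel and its gradient in $x$ are dominated by $CL^{-2}$ times a fixed integrable function of $x-y$. Hence $\|Xu\|+\|\nabla Xu\|\leq CL^{-1}\|u\|$.

Fix $L=L(d,M)$ so large that $\|G_1X\|\leq1/2$. If $\omega g\in H^1$, the equation $u=G_1(\omega g+Xu)$ has a solution with $\|u\|\leq C\|\omega g\|_{H^1}$. This equation says that $u/\omega=\nu(g+S_1(u/\omega))$. Therefore
\[
\|\omega G_1g\|\leq C\|\omega g\|_{H^1}.
\]
The kernel of $\Theta_1$ is
\[
\theta_1(x,y_0)=\int\check\psi(x-x')\,G_1\bigl[\check\varphi(\cdot-y_0)I\bigr](x')\,dx' ,
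\]
and its derivatives are obtained by differentiating the Schwartz functions $\check\psi$ and $\check\varphi$. So \eqref{eq:kernel} follows from the Cauchy--Schwarz inequality.

To construct $b_Q$, fix a Schwartz function $\zeta$ with mean $1$ on the unit cube and with $\hat\zeta$ supported in $|\xi|\leq1$. Let $\zeta_Q$ be its translate and dilate adapted to $Q$. For a small constant $\kappa\in(0,1)$, put
\[
\tau=\kappa\min(\ell(Q),1),\qquad W=G_\tau(\zeta_QI),\qquad b_Q=\zeta_QI+S_\tau W ,
\]
where the operators act on each column. By \eqref{eq:onescale}, $\|W\|+\|b_Q\|\leq C|Q|^{1/2}$, independently of $\kappa$. Moreover,
\[
\Bigl|\frac1{|Q|}\int_Qb_Q\,dx-I\Bigr|\leq\frac{C}{|Q|}\|W\|\,\|(I-\Phi_\tau)\one_Q\| .
\]
By scaling, the right-hand side tends to zero with $\kappa$, uniformly in $Q$. We fix $\kappa=\kappa(d,M)$ so that it is at most $1/2$. For $t\leq\tau/2$, the identity \eqref{eq:link} gives $\Theta_tb_Q=\Psi_tW$. Hence
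\[
\int_0^{\ell(Q)}\|\Theta_tb_Q\|^2\,\frac{dt}t\leq\|W\|^2+9M^2\log(2/\kappa)\|b_Q\|^2\leq C|Q| .\qedhere
\]
\end{proof}

We can now remove the smoothness of the data. It is here that the Gram operator is needed. The argument has a counterpart for linear stochastic equations, where a bound for the homogeneous solutions started at each time controls the inhomogeneous equation \cite{DT10}.

\begin{lem}\label{lem:allscales}
If \eqref{eq:onescale} holds for all $0<t\leq1$, then $\|T_1\|\leq C$.
\end{lem}
\begin{proof}
We first prove that
\begin{equation}\label{eq:bessel}
\int_0^1\|\Psi_tT_t^*f\|^2\,\frac{dt}t\leq C\|f\|^2,\qquad f\in H .
\end{equation}
Let $t\mapsto h_t\in H$ be measurable and supported in a compact subset of $(0,1]$, with $\int\|h_t\|^2\,dt/t\leq1$. Put
\[
w_t=T_t\Psi_th_t,\quad u_t=\Psi_th_t+S_tw_t,\quad v_r=\int_r^1w_t\,\frac{dt}t,\quad u=\int_0^1u_t\,\frac{dt}t .
\]
By duality, it suffices to show that $\|v_0\|\leq C$. We have $\|w_t\|+\|u_t\|\leq C\|h_t\|$ by \eqref{eq:onescale}. Also $w_t=\mu u_t$, so $v_0=\mu u$ and $\|u\|\leq3\|v_0\|<\infty$.

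If $t\geq2r$, then $T_r\Phi_ru_t=w_t$ by \eqref{eq:link}. If $t\leq r/2$, then $\Phi_ru_t=0$, because $\hat u_t$ is supported in $|\xi|\geq1/t$. Consequently
\[
\|v_r-T_r\Phi_ru\|\leq C\int_{r/2}^{2r}\|h_t\|\,\frac{dt}t,\qquad\text{so}\qquad\int_0^1\|v_r-T_r\Phi_ru\|^2\,\frac{dr}r\leq C .
\]
Differentiating $\|\beta v_r\|^2$ with respect to $r$, we obtain
\begin{align*}
\|\beta v_0\|^2&=2\re\int_0^1\langle\beta v_r,\beta w_r\rangle\,\frac{dr}r\\
&\leq C+2\int_0^1\bigl|\langle\Psi_rT_r^*|\beta|^2T_r\Phi_ru,h_r\rangle\bigr|\,\frac{dr}r\leq C+C\|u\| .
\end{align*}
The last step is Lemma~\ref{lem:square}, applied to the lower left entry of $G_r$. Thus $\|v_0\|^2\leq C+C\|v_0\|$, which proves \eqref{eq:bessel}. By complex conjugation, \eqref{eq:bessel} also holds with $T_t$ in place of $T_t^*$.

Since $t\partial_tS_t=\Psi_tS\Psi_t$, we have $t\partial_tT_t=T_t\Psi_tS\Psi_tT_t$. As $t\to0$, $S_t\to0$ strongly, and so $T_t\to\mu$ strongly by the Neumann series. Therefore
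\[
|\langle(T_1-\mu)f,g\rangle|\leq\int_0^1\|\Psi_tT_tf\|\,\|\Psi_tT_t^*g\|\,\frac{dt}t\leq C\|f\|\|g\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Since $(I-\mu S_1)^{-1}=I+T_1S_1$, the conclusion of Lemma~\ref{lem:allscales} bounds this inverse by a constant $C_1=C_1(d,\delta)\geq1$. We now choose $\eps=1/(8C_1)$, and take $c$ and $\rho$ from Lemma~\ref{lem:onescale}.

Suppose that, for some $\tau>0$, we have $p<c$ on all ball fields of radius at most $\rho\tau$. Lemmas~\ref{lem:onescale} and \ref{lem:allscales}, applied to $s(\tau\,\cdot)$, give $\|(I-\mu S_\tau)^{-1}\|\leq C_1$. Let $f\in PH$ be a unit vector with $\|(K_s-\lambda)f\|\leq\eps$, and put
\[
w=f+iP^\perp af=f-iP^\perp sf .
\]
Then $\|w\|\geq1$ and
\[
(i+a)(I-\mu S)w=2(aP+iP^\perp)w=2(z-K_s)f .
\]
As $|i+a|\geq1$, it follows that $\|(I-\mu S)w\|\leq4\eps$. Hence $1\leq C_1(4\eps+\|\Phi_\tau w\|)$, that is,
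\begin{equation}\label{eq:lowmass}
\|\Phi_\tau w\|\geq4\eps .
\end{equation}
If $p<c$ on all ball fields, then we may fix $f$ and let $\tau\to\infty$, which contradicts \eqref{eq:lowmass}. This proves the first statement.

Suppose now that $s-1$ has compact support, and that $1\neq\lambda\in\sigma_{\ess}(K_s)$. Choose unit vectors $f_n\rightharpoonup0$ in $PH$ with $(K_s-\lambda)f_n\to0$. Then
\[
(\lambda-1)f_n=P(s-1)f_n+o(1),\qquad P^\perp sf_n=P^\perp(s-1)f_n .
\]
Since $\Phi_\tau(s-1)$ is compact, the corresponding vectors $w_n$ satisfy $\Phi_\tau w_n\to0$. So \eqref{eq:lowmass} fails for every $\tau>0$, and $p\geq c$ on ball fields of arbitrarily small radius.

Finally let $\lambda=1$, and let $B$ be any ball such that $s=1$ on the concentric ball of twice the radius. Cutting off an affine function, we get a gradient field $f$ supported in the larger ball, with $f=e$ on $B$ and $\|f\|\leq C|B|^{1/2}$. Since $K_sf=f$, the ball field $g=|B|^{-1/2}\one_Be$ satisfies $\|\Pi g\|\geq|\langle g,f\rangle|/\|f\|\geq1/C$. It remains to decrease $c$ if necessary.
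\end{proof}

\section{General domains}

A \emph{tangent medium} of a coefficient $s$ is a medium $A$ such that
\[
s(x_n+r_n\,\cdot)\to A\qquad\text{for some }x_n\in\R^d\text{ and }r_n\to0^+ .
\]
We denote the set of tangent media by $\Tan(s)$, or by $\Tan(\Omega)$ when $s=1-2\cdot\one_\Omega$. A tangent medium of $\Omega$ is \emph{geometric} if the sets $(\Omega-x_n)/r_n$ converge locally in measure to a set $F$. In that case $\sigma(A)=\sigma(K_F)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded measurable set. Then
\[
\sigma_{\ess}(K_\Omega)=\overline{\bigcup_{A\in\Tan(\Omega)}\sigma(A)} .
\]
The same formula holds for $K_s$ and $\Tan(s)$, for every coefficient $s$ that equals $1$ outside a bounded set.
\end{thm}
\begin{proof}
Given $x_n$ and $r_n$, let $s_n=s(x_n+r_n\,\cdot)$, and let $U_n$ be the unitary operator $U_ng(x)=r_n^{-d/2}g((x-x_n)/r_n)$. Then $K_{s_n}=U_n^*K_sU_n$, so that for every interval $\Delta'$,
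\begin{equation}\label{eq:transfer}
\|\Pi_{s_n}(\Delta')g\|+\|\Pi_{s_n}(\Delta')s_ng\|=\|\Pi_s(\Delta')U_ng\|+\|\Pi_s(\Delta')sU_ng\| .
\end{equation}

Suppose that $r_n\to0$ and $s_n\to A$. If $\Delta'$ is a compact interval disjoint from $\sigma_{\ess}(K_s)$, then $\Pi_s(\Delta')$ has finite rank. Since $U_ng\rightharpoonup0$, the quantity \eqref{eq:transfer} tends to zero. By Lemma~\ref{lem:medium}, $\sigma(A)$ is contained in the closed set $\sigma_{\ess}(K_s)$.

Conversely, let $\lambda\in\sigma_{\ess}(K_s)$ and $0<\delta\leq1$. Theorem~\ref{thm:test} provides ball fields with centres $x_n$ and radii $r_n\to0$. Passing to a subsequence, we may assume that they are $U_ng$ for one ball field $g$, and that $s_n\to A\in\Tan(s)$. For $\Delta'=[\lambda-\delta,\lambda+\delta]$, the quantity \eqref{eq:transfer} is at least $c$. By Lemma~\ref{lem:medium}, $\sigma(A)$ meets $(\lambda-2\delta,\lambda+2\delta)$. As $\delta$ is arbitrary, the theorem follows.
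\end{proof}

For geometric tangent media, the first half of this proof is the transfer principle of \cite{Jung26}. Let us see how the theorem applies to corners. By \eqref{eq:classical}, the next statement contains \cite[Theorem~7]{PP17}. It allows infinitely many corners, and it applies to every bounded convex domain in the plane.

\begin{cor}\label{cor:corners}
Let $\Omega\subset\R^2$ be the interior of a rectifiable Jordan curve whose unit tangent has one-sided limits at every point. Let $\alpha(x)\in[0,2\pi]$ be the interior angle at $x\in\partial\Omega$, and let $b=\sup_x|1-\alpha(x)/\pi|$. Then
\[
\sigma_{\ess}(K_\Omega)=[-b,b]\cup\{-1,1\}.
\]
\end{cor}
\begin{proof}
Suppose first that no angle is $0$ or $2\pi$. Near $x\in\partial\Omega$ the boundary is then a Lipschitz graph, whose slope has one-sided limits at $x$. If $x_n\to x$ and $r_n\to0$, a subsequence of $(\Omega-x_n)/r_n$ therefore converges locally in measure to a wedge of angle $\alpha(x)$, a half-plane, the plane or the empty set. The wedge occurs for $x_n=x$. Centres that stay away from $\partial\Omega$ give only the last two limits.

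The Dirichlet integral is M\"obius invariant, so a wedge of angle $\alpha$ has the same spectrum as a lens of that angle. By \cite[Theorem~3]{PP17}, see also \cite{KLY17}, this spectrum consists of $\pm1$ and the interval $|\lambda|\leq|1-\alpha/\pi|$. Now apply Theorem~\ref{thm:main}.

At a cusp we argue as in \cite{Jung26}. The two arcs are graphs $f_1<f_2$ over an interval $(0,t_0)$, with slopes tending to zero at $0$. Magnifying about $(t,f_1(t))$ at the scale $f_2(t)-f_1(t)=o(t)$ gives, as $t\to0$, a strip or its complement. The Fourier transform along the strip produces the spectral values $\pm e^{-|\xi|}$, $\xi\in\R$. Hence $\sigma_{\ess}(K_\Omega)=[-1,1]$.
\end{proof}

\section{A hierarchy of discs}

We now show that both features which distinguish Theorem~\ref{thm:main} from the formula for polygons are necessary.

\begin{thm}\label{thm:example}
There is a bounded domain in the plane, whose boundary consists of disjoint circles and their single accumulation point, and there is a point of its essential spectrum such that
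\begin{enumerate}
\item the point belongs to the spectrum of no tangent medium;
\item it is at a positive distance from the union of the spectra of the geometric tangent media.
\end{enumerate}
\end{thm}

The building block is a disc which is brought close to resonance by a surrounding ring of composite material. The composite is in turn a dilute array of such blocks. At each level of the hierarchy the resonance comes closer, but it is never exact.

Let $B$ be the unit disc and $D=\{2<|x|<3\}$. We write scalar media in the form $A=(z-1)(1-V)$. A set $F$ then corresponds to $V=\gamma(z)\one_F$, where $\gamma(z)=2/(1-z)$. If $V$ is supported in $3B$ and $\Gamma\subset L\Z^2$, $L\geq12$, we put $V_\Gamma=\sum_{j\in\Gamma}V(\cdot-j)$.

Recall that the cell problem for a periodic function $a$ asks, given a constant vector $e$, for a periodic curl-free field $E$ of mean $e$ with $\dv aE=0$. The homogenized matrix maps $e$ to the mean of $aE$. For $a=1-V_{L\Z^2}$ with $V$ radial, it commutes with the symmetries of the square, and so it is a scalar.

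\begin{lem}\label{lem:block}
Let $\lambda<0$ be sufficiently close to $0$. Then there are numbers $0=v_0<v_1<\dots<1/2$, $0<m_k\to0$ and $12\leq L_k\to\infty$ such that $V=\gamma(\lambda)\one_B+v_k\one_D$ has the following properties.
\begin{enumerate}
\item For every non-empty $\Gamma\subset L_k\Z^2$, the operator $I-PV_\Gamma$ is invertible on $PH$. The norm of its inverse is comparable to $1/m_k$, uniformly in $k$ and $\Gamma$.
\item The cell problem for $1-V_{L_k\Z^2}$ is well posed, and the homogenized coefficient is $1-v_{k+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=\gamma(\lambda)$ and $\kappa=1-\gamma/2$, a small positive number. The constants in this proof do not depend on $\kappa$. For small $v\geq0$, let $V=\gamma\one_B+v\one_D$ and $M_v=I-PV$ on $PH$.

The operator $M_v$ is reduced by the spaces of gradients of functions $f(r)e^{in\theta}$, $n\in\Z$. For $n=0$ it is multiplication by $1-V$. For $n\neq0$, $M_0$ has spectrum $\{1-\gamma,\kappa,1\}$, and $\kappa$ is a simple eigenvalue. Its unit eigenvector $\phi_n$ is a multiple of $\nabla(\min(r,1/r)^{|n|}e^{in\theta})$. By perturbation theory, uniformly in $n\neq0$, the spectrum of $M_v$ in $[-1/2,1/2]$ consists on this space of one simple eigenvalue,
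\[
\kappa-v\int_D|\phi_n|^2\,dx+O(v^2)=\kappa-\frac v2\bigl(4^{-|n|}-9^{-|n|}\bigr)+O(v^2),
\]
with eigenvector $\phi_n+O(v)$. The least of these eigenvalues, $m(v)$, is attained for $n=\pm1$. It has a first zero $v_*=O(\kappa)$, and $0<m(v)\leq\kappa$ for $0\leq v<v_*$.

Fix such a $v$, write $m=m(v)$, and consider on $L^2(3B;\C^2)$ the operator
\[
Y=(I-VP)^{-1}V=V+VM_v^{-1}PV .
\]
Let $e$ be a coordinate vector, regarded as a constant field on $3B$. All the small eigenvalues of $M_v$ are positive, and $\langle\one_Be,\phi_1\rangle\neq0$. Hence, if $\kappa$ is small,
\begin{equation}\label{eq:Y}
\|Y\|\leq C/m,\qquad\langle Ye,e\rangle\geq c/m .
\end{equation}

Let $L\geq12$, $\emptyset\neq\Gamma\subset L\Z^2$, and $q=1/(mL^2)$. Compress $P$ to the direct sum of the spaces $L^2(j+3B;\C^2)$, $j\in\Gamma$, and let $X$ be the off-diagonal part. We claim that $\|X\|\leq CL^{-2}$. The kernel $k_P$ of $P$ is harmonic and homogeneous of degree $-2$ away from the origin. Replacing $k_P(x-y)$ by $k_P(j-j')$ in the block $(j,j')$ causes a total error $O(L^{-3})$. By the mean value property, $k_P(j-j')$ is the average of $k_P(x-y)$ over the discs of radius $L/3$ about $j$ and $j'$. So the boundedness of $P$ shows that the matrix $(k_P(j-j'))_{j\neq j'}$ has norm $O(L^{-2})$, and the claim follows.

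Thus $\|YX\|\leq1/2$ when $q$ is at most a small constant $q_0$, where $Y$ acts on each block. In that case $I-V_\Gamma P$ is invertible, and
\[
Y_\Gamma=(I-V_\Gamma P)^{-1}V_\Gamma=(I-YX)^{-1}Y
\]
has norm comparable to $1/m$. So does the inverse of $I-PV_\Gamma$ on $PH$, because it equals $I+PY_\Gamma$, while $Y_\Gamma=V_\Gamma+V_\Gamma(I-PV_\Gamma)^{-1}PV_\Gamma$.

The cell problem is $E=e+P_LVE$, where $P_L$ is the projection onto the gradients of $L\Z^2$-periodic functions. On $3B$ we have $P_L=P+X'$, where the kernel of $X'$ is $L^{-2}$ times a fixed smooth function of $(x-y)/L$. After decreasing $q_0$, the cell problem is therefore well posed for $q\leq q_0$, and $VE=(I-YX')^{-1}Ye$. The homogenized coefficient is $1-\hat v$, where
\[
\hat v=L^{-2}\langle VE,e\rangle=L^{-2}\langle Ye,e\rangle+O(q^2).
\]
This is a real continuous function of $L$. By \eqref{eq:Y}, we can fix $q_0$ so that $cq\leq\hat v\leq Cq$ for $q\leq q_0$.

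Finally take $\kappa$ so small that $v_*<\min(cq_0,1/2)$ and $q_0\kappa\leq12^{-2}$. Then $q\leq q_0$ implies $L\geq12$, and as $q$ runs through $(0,q_0]$, $\hat v$ takes every value in $(0,v_*)$. Put $v_k=(1-2^{-k})v_*$ and $m_k=m(v_k)$, and choose $L_k\geq(q_0m_k)^{-1/2}$ so that $\hat v=v_{k+1}$ when $v=v_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix $\lambda$ as in Lemma~\ref{lem:block}. Define $v_0(z)=0$ and
\[
V_k(\cdot,z)=\gamma(z)\one_B+v_k(z)\one_D ,
\]
where $1-v_{k+1}(z)$ is the homogenized coefficient of $1-(V_k)_{L_k\Z^2}$. For $z\notin[-1,1]$, the points $z\pm1$ lie in a closed half-plane which does not contain $0$. By induction, so does $(z-1)(1-v_k(z))$. Indeed, for $|e|=1$ the homogenized coefficient of $a$ is the mean of $a|E|^2$, and the mean of $|E|^2$ is at least $1$. Hence all our media are coercive for such $z$, and $v_k$ is holomorphic on $\C\setminus[-1,1]$. By induction and Lemma~\ref{lem:block}, $v_k$ is also holomorphic near $\lambda$, with $v_k(\lambda)=v_k$.

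\emph{The construction.} For $n\geq10$, let $F_0^n=B$ and
\[
F_{k+1}^n=B\cup\bigcup_j\Bigl(j+\frac1{nL_k}F_k^n\Bigr),
\]
where the union is over all $j\in n^{-1}\Z^2$ with $j+n^{-1}B\subset D$. Each $F_k^n$ is a finite union of discs in $3B$ with disjoint closures, and
\begin{equation}\label{eq:dilute}
|F_{k+1}^n\setminus B|\leq CL_k^{-2}.
\end{equation}

We use the principle of reiterated homogenization in the following form. If $a_n$ are periodic with respect to a fixed lattice and $H$-converge to $a$, then by (H) the solutions of their cell problems, and the fluxes, converge weakly to those of $a$. Rescaling these solutions and using (H) again, we see that any translates and dilates of $a_n$ with period tending to zero $H$-converge to the homogenized matrix of $a$. By locality and induction on $k$, it follows that $F_k^n$ converges to the medium $V_k$ as $n\to\infty$. Put
\[
F=\bigcup_{n\geq10}\bigl((2^{-n},0)+4^{-n}F_n^n\bigr).
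\]

\emph{The tangent media.} We claim that, up to translation and dilation, every tangent medium of $F$ is one of the following:
\begin{itemize}
\item[(a)] a disc, a half-plane, the plane or the empty set;
\item[(b)] $V=v_k(z)\one_U$, where $k\geq1$ and $U$ is a half-plane or the plane;
\item[(c)] $V=(V_k)_\Gamma$, where $k\geq0$ and $\emptyset\neq\Gamma\subset L_k\Z^2$.
\end{itemize}
We pass freely to subsequences. If a disc of radius $r$ meets two of the pieces in the definition of $F$, and $n$ is the least index of a piece that it meets, then $r\geq c2^{-n}$. The area of $F$ in this disc is then at most $C16^{-n}\leq Cr^4$. So either the limit is the empty set, or it is a limit of magnifications of one piece at a time. If the index $n$ of this piece stays bounded, we are in case (a). Suppose that $n\to\infty$.

After magnification, call each of the copies $x+rF_k^n$ from which the piece is built a \emph{cluster} of level $k$ and radius $r$. It consists of its core $x+rB$ and, if $k\geq1$, of its children, which lie in $x+rD$. The rest of the piece lies outside $x+9rB$. Call the cluster \emph{near} if $r\geq1$ and $|x|\leq4r$. Clusters that are not near, and whose radii tend to infinity, leave every bounded set.

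If the radius of the whole piece stays bounded, we are in case (a) by \eqref{eq:dilute}. We may therefore assume that it tends to infinity, and that the piece is near. Take a near cluster of least level. If its radius stays bounded, replace it by its parent, which is also near and has radius at least $n$. We obtain a near cluster with $r\to\infty$ whose children either leave every bounded set or have bounded radius $r'$. The rest of the piece leaves every bounded set, and the core is at distance $r$ from $x+rD$. So the limit is that of the core alone, which is case (a), or that of the children alone.

In the latter case, let $k$ be the level of the children. They sit on a lattice of mesh $L_kr'$ in the set $x+rD$, which tends to a half-plane, the plane or the empty set. If $k$ is constant, the limit is empty or of type (b) when $r'\to0$, and it is empty or of type (c) when $r'$ has a positive limit. If $k\to\infty$, then $L_k\to\infty$. For $r'\to0$, the area of the children in any bounded set tends to zero. If $r'$ has a positive limit, at most one child remains at a bounded distance, and by \eqref{eq:dilute} it converges to a disc. This proves the claim.

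Note also that (c) does occur with $\Gamma=L_k\Z^2$, for every $k$. It suffices to magnify, in the $n$th piece, a cluster of level $k$ in the middle of its parent's ring.

\emph{The spectra.} In case (a), the spectrum is contained in $\{-1,0,1\}$. In cases (b) and (c), the medium is holomorphic near $\lambda$, and $I-PV(\cdot,\lambda)$ is invertible on $PH$. For (b) this holds because $0<v_k<1/2$, and for (c) it is Lemma~\ref{lem:block}. Thus $\lambda\notin\sigma(A)$ for every $A\in\Tan(F)$.

For a geometric medium, $V(\cdot,\lambda)$ takes only the values $0$ and $\gamma(\lambda)$. Such a medium is therefore of type (a), or of type (c) with $k=0$. The resolvents at $\lambda$ of the corresponding self-adjoint operators are uniformly bounded, so their spectra avoid a fixed neighborhood of $\lambda$.

On the other hand, $\lambda\in\sigma_{\ess}(K_F)$. Otherwise Theorem~\ref{thm:main} and Lemma~\ref{lem:medium} would bound $\|\cR_A(\lambda)\|$ uniformly over $A\in\Tan(F)$. But for the media (c) this norm is at least $c/m_k$, which tends to infinity.

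To obtain a connected set, let $\Omega=B\setminus\overline F$. In $B$, the coefficient of $\Omega$ is the negative of that of $F$, and the circle $\partial B$ contributes only media of type (a). By Lemma~\ref{lem:medium}, a change of sign of the coefficients reflects the spectra of their limits. Theorem~\ref{thm:main} now shows that $\Omega$ and the point $-\lambda$ have the required properties.
\end{proof}

\subsection{Final Remarks}
The constant in Theorem~\ref{thm:test} does not depend on the coefficient, so the proof of Theorem~\ref{thm:main} also applies to an arbitrary sequence $(s_n)$. The set of limit points of sequences $\lambda_n\in\sigma(K_{s_n})$ is the closure of the union of the sets $\sigma(A)$, where $A$ runs through the limits of subsequences of $s_n(x_n+r_n\,\cdot)$, with $x_n\in\R^d$ and $r_n>0$ unrestricted. For periodic arrays of inclusions, the limit spectrum was decomposed into a Bloch part and a boundary layer part in \cite{BDT19}, following the method of Allaire and Conca \cite{AC98}. The present statement requires neither periodicity nor separation of scales.

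Theorem~\ref{thm:main} describes the essential spectrum as a set, and says nothing about spectral type or multiplicity. Finally, the domain of Theorem~\ref{thm:example} is infinitely connected. We do not know whether the closure can be omitted for Jordan domains.

\begin{thebibliography}{99}

\bibitem{AC98}
G.~Allaire and C.~Conca, \emph{Bloch wave homogenization and spectral asymptotic analysis}, J. Math. Pures Appl. \textbf{77} (1998), 153--208.

\bibitem{AHLMT02}
P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh, and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. \textbf{156} (2002), 633--654.

\bibitem{BDT19}
\'E.~Bonnetier, C.~Dapogny, and F.~Triki, \emph{Homogenization of the eigenvalues of the Neumann--Poincar\'e operator}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 777--855.

\bibitem{BZ19}
\'E.~Bonnetier and H.~Zhang, \emph{Characterization of the essential spectrum of the Neumann--Poincar\'e operator in 2D domains with corner via Weyl sequences}, Rev. Mat. Iberoam. \textbf{35} (2019), 925--948.

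\bibitem{Carleman16}
T.~Carleman, \emph{\"Uber das Neumann--Poincar\'esche Problem f\"ur ein Gebiet mit Ecken}, Almqvist \& Wiksells, Uppsala, 1916.

\bibitem{CHPV23}
S.~N. Chandler-Wilde, R.~Hagger, K.-M. Perfekt, and J.~A. Virtanen, \emph{On the spectrum of the double-layer operator on locally-dilation-invariant Lipschitz domains}, Numer. Math. \textbf{153} (2023), 635--699.

\bibitem{LP23}
M.~de~Le\'on-Contreras and K.-M. Perfekt, \emph{The quasi-static plasmonic problem for polyhedra}, Math. Ann. \textbf{387} (2023), 1533--1577.

\bibitem{DT10}
F.~Delbaen and S.~Tang, \emph{Harmonic analysis of stochastic equations and backward stochastic differential equations}, Probab. Theory Related Fields \textbf{146} (2010), 291--336.

\bibitem{EM99}
D.~J. Eyre and G.~W. Milton, \emph{A fast numerical scheme for computing the response of composites using grid refinement}, Eur. Phys. J. Appl. Phys. \textbf{6} (1999), 41--47.

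\bibitem{GP83}
K.~Golden and G.~Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. \textbf{90} (1983), 473--491.

\bibitem{GH12}
A.~Grau de la Herr\'an and S.~Hofmann, \emph{Generalized local $Tb$ theorems for square functions}, Mathematika \textbf{63} (2017), 1--28. The theorem number refers to arXiv:1212.5870.

\bibitem{HP18}
J.~Helsing and K.-M. Perfekt, \emph{The spectra of harmonic layer potential operators on domains with rotationally symmetric conical points}, J. Math. Pures Appl. \textbf{118} (2018), 235--287.

\bibitem{Hofmann06}
S.~Hofmann, \emph{Local $Tb$ theorems and applications in PDE}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol.~II, Eur. Math. Soc., Z\"urich, 2006, pp.~1375--1392.

\bibitem{Jung26}
Y.~Jung, \emph{Local spectral transfer for the Neumann--Poincar\'e operator}, arXiv:2612.50615.

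\bibitem{KLY17}
H.~Kang, M.~Lim, and S.~Yu, \emph{Spectral resolution of the Neumann--Poincar\'e operator on intersecting disks and analysis of plasmon resonance}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 83--115.

\bibitem{KPS07}
D.~Khavinson, M.~Putinar, and H.~S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.

\bibitem{LS14}
M.~Lindner and M.~Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. \textbf{267} (2014), 901--917.

\bibitem{Mourre81}
E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Perfekt21}
K.-M. Perfekt, \emph{Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum}, J. Math. Pures Appl. \textbf{145} (2021), 130--162.

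\bibitem{PP14}
K.-M. Perfekt and M.~Putinar, \emph{Spectral bounds for the Neumann--Poincar\'e operator on planar domains with corners}, J. Anal. Math. \textbf{124} (2014), 39--57.

\bibitem{PP17}
K.-M. Perfekt and M.~Putinar, \emph{The essential spectrum of the Neumann--Poincar\'e operator on a domain with corners}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1019--1033. Theorem numbers refer to arXiv:1601.03183.

\bibitem{Polchinski84}
J.~Polchinski, \emph{Renormalization and effective Lagrangians}, Nuclear Phys. B \textbf{231} (1984), 269--295.

\bibitem{RRS04}
V.~Rabinovich, S.~Roch, and B.~Silbermann, \emph{Limit operators and their applications in operator theory}, Oper. Theory Adv. Appl., vol.~150, Birkh\"auser, Basel, 2004.

\bibitem{Ruiz26}
M.~Ruiz, \emph{A block-Toeplitz approach to the spectrum of the Neumann--Poincar\'e operator on self-similar chains}, arXiv:2608.30991.

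\bibitem{Tartar09}
L.~Tartar, \emph{The general theory of homogenization. A personalized introduction}, Lecture Notes of the Unione Matematica Italiana, vol.~7, Springer, Berlin, 2009.

\bibitem{Waurick22}
M.~Waurick, \emph{Homogenisation of laminated metamaterials and the inner spectrum}, arXiv:2210.04650.

\end{thebibliography}
\end{document}
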